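\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dem}{\mathsf{dem}}
\newcommand{\cp}{\mathsf{cap}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\mcf}{\mathsf{mcf}}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf The node-capacitated Okamura-Seymour theorem\\ via two trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Mendel, and Moharrami proved that a planar network with node capacities, or more generally polymatroid capacities, has a constant flow/cut gap whenever all terminals lie on one face. We give a short deterministic proof and obtain the explicit constant $108$. A greedy insertion procedure embeds the metric of the face into a product of two trees, and a sparse cut is found among the level sets of the two height functions. Planarity enters only through an inequality between the distances of four terminals.
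\end{abstract}

\setcounter{tocdepth}{2} {\small \tableofcontents}

\section{Introduction}

Every cut in a network limits the flow that can cross it, and a flow/cut theorem asserts that there are essentially no other limits. For multi-commodity flows in planar graphs, the model result is that of Okamura and Seymour.

Let $G=(V,E)$ be a finite undirected graph, and write $E(v)$ for the set of edges at $v$. {\em Demands} are numbers $\dem(s,t)\geq 0$, not all zero, indexed by the unordered pairs of distinct vertices; a sum $\sum_{s,t}$ runs over these pairs. The demands are {\em supported on} $F\subseteq V$ if $\dem(s,t)=0$ unless $s,t\in F$. A {\em flow} gives non-negative weights to the paths of $G$, and $\varphi(e)$ denotes the total weight of the paths through $e$. Once capacity constraints are specified, the {\em maximum concurrent flow} is the largest $\e$ for which a feasible flow carries $\e\cdot\dem(s,t)$ units between every pair $s,t$. The {\em sparsity} of a cut is its capacity divided by the demand it separates, and is $+\infty$ if it separates none. We identify a face of a plane graph with the set of vertices on its boundary.

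\begin{theorem}[\cite{OS81}]
In a plane graph with edge capacities and demands supported on one face, the maximum concurrent flow equals the minimum sparsity of a cut.
\end{theorem}

\noindent
{\bf Vertex-capacitated flows.}
We use the conventions of \cite{LMM15}. Given $\cp:V\to[0,\infty)$, a flow is feasible if $\sum_{e\in E(v)}\varphi(e)\leq 2\,\cp(v)$ for all $v$, and $\mcf^v_G(\cp,\dem)$ denotes the maximum concurrent flow. For $U\subseteq V$, put $\eta_U(s,t)=\frac12$ if exactly one of $s,t$ is in $U$. Put $\eta_U(s,t)=1$ if both are in $U$ or they lie in different components of $G-U$, and $\eta_U(s,t)=0$ otherwise. The minimum sparsity is
$$
\Phi^v_G(\cp,\dem)=\min_{U\subseteq V}\frac{\sum_{v\in U}\cp(v)}{\sum_{s,t}\dem(s,t)\,\eta_U(s,t)}\,.
$$
Flow and cut need no longer be equal. Answering a question of Chekuri and Kawarabayashi, Lee, Mendel, and Moharrami \cite{LMM15} showed that they differ by at most an unspecified constant factor. We reprove their theorem in the following form.

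\begin{theorem}\label{thm:node}
Let $F$ be a face of a plane graph $G$. For all vertex capacities $\cp$ and all demands supported on $F$,
$$
\mcf^v_G(\cp,\dem)\geq \tfrac1{108}\,\Phi^v_G(\cp,\dem)\,.
$$
\end{theorem}

\subsection{Polymatroid networks}

The theorem of \cite{LMM15} also covers the networks of Chekuri, Kannan, Raja, and Viswanath \cite{CKRV15}. {\em Polymatroid capacities} $\vec\rho$ consist of a monotone submodular function $\rho_v:2^{E(v)}\to[0,\infty)$ with $\rho_v(\emptyset)=0$ for each vertex $v$. A flow is feasible if $\sum_{e\in A}\varphi(e)\leq\rho_v(A)$ for all $v$ and all $A\subseteq E(v)$, and $\mcf_G(\vec\rho,\dem)$ denotes the maximum concurrent flow.

A cut is now a set of edges $S\subseteq E$. Let $\sigma_S(s,t)=1$ if every $s$-$t$ path uses an edge of $S$, and $\sigma_S(s,t)=0$ otherwise. The capacity $\nu(S)$ is the minimum of $\sum_v\rho_v(S_v)$ over all partitions of $S$ into sets $S_v\subseteq E(v)$. In other words, each edge of $S$ is charged to one of its endpoints. Set
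$$
\Phi_G(\vec\rho,\dem)=\min_{S\subseteq E}\frac{\nu(S)}{\sum_{s,t}\dem(s,t)\,\sigma_S(s,t)}\,.
$$

\begin{theorem}\label{thm:poly}
Let $F$ be a face of a plane graph $G$. For all polymatroid capacities $\vec\rho$ and all demands supported on $F$,
$$
\mcf_G(\vec\rho,\dem)\geq\tfrac1{108}\,\Phi_G(\vec\rho,\dem)\,.
$$
\end{theorem}

To deduce Theorem~\ref{thm:node}, take $\rho_v(A)=\cp(v)$ for every non-empty $A\subseteq E(v)$. Then $\mcf^v_G(\cp,\dem)=2\,\mcf_G(\vec\rho,\dem)$. Given $S\subseteq E$ and a partition attaining $\nu(S)$, the set $U=\{v:S_v\neq\emptyset\}$ has capacity $\nu(S)$. It meets every edge of $S$, so $\eta_U\geq\frac12\sigma_S$. Hence $\Phi^v_G(\cp,\dem)\leq2\,\Phi_G(\vec\rho,\dem)$, and the two factors of $2$ cancel.

\subsection{Embeddings and flow/cut gaps}

With edge capacities, the flow/cut gap is governed by embeddings into $L_1$ \cite{LLR95,GNRS04}. With vertex or polymatroid capacities, the edges at a vertex have to be cut in a coordinated way. Feige, Hajiaghayi, and Lee \cite{FHL08}, and then Chekuri et al.\ \cite{CKRV15}, achieved this by cutting along a level set of a Lipschitz map into the line. Their analysis credits a pair of terminals only when the level lies between their two values. As noted in \cite{LMM15}, this does not give a constant even for trees, by Bourgain's lower bound \cite{Bou86}.

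The proof in \cite{LMM15} therefore works with random maps into trees. It first retracts the graph at random onto an outerplanar graph, using padded partitions \cite{KPR93} and the method of \cite{EGK14}. It then embeds that graph into a random tree, adapting a construction of Charikar and Sahai \cite{CS02} so that the edges at each vertex are sent to a subdivided star. Finally, it thins these stars at random and rounds all length scales together. Krauthgamer, Lee, and Rika \cite{KLR19} extended the theorem to terminals on $\gamma$ faces, with gap $O(\gamma)$. We know of no other proof for a single face.

We return to level sets, but also credit a pair of terminals that lie on the same side of the level and are disconnected by it. With this accounting, any Lipschitz map from the terminals into a tree can be rounded. The map need not be star-shaped, and it need not be defined on the other vertices. So the retraction, the thinning, and the star-shaped embedding theorem of \cite{LMM15} are all bypassed. What remains is to embed the face into trees, which we do directly. The only results used without proof are linear programming duality, the convexity of the Lov\'asz extension, and the Jordan curve theorem.

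\subsection{Length functions and contours}

For $z:E(v)\to[0,\infty)$, the {\em Lov\'asz extension} of $\rho_v$ is
$$
\hat\rho_v(z)=\int_0^\infty\rho_v\big(\{e:z(e)\geq\theta\}\big)\,d\theta\,.
$$
A family $\ell=\{\ell_v:E(v)\to[0,\infty)\}_{v\in V}$ gives each edge $e=\{u,v\}$ the length $\len(e)=\ell_u(e)+\ell_v(e)$. We write $d_\ell$ for the resulting shortest-path pseudometric. The next statement is the part of the duality theorem of \cite{CKRV15} that we need. Its short proof is recalled in Section~\ref{sec:duality}.

\begin{theorem}[Duality]\label{thm:duality}
For every connected polymatroid network and all demands, there is a family $\ell$ with
$$
\sum_{s,t}\dem(s,t)\,d_\ell(s,t)\geq1
\qquad\text{and}\qquad
\sum_{v\in V}\hat\rho_v(\ell_v)\leq\mcf_G(\vec\rho,\dem)\,.
$$
\end{theorem}

Name the terminals $1,\ldots,n$. A {\em contour} is a continuous function $g:[0,n+1]\to\R$. We write $\underline g(x,y)$ for the minimum of $g$ on the closed interval with endpoints $x$ and $y$, and define
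$$
\delta_g(x,y)=g(x)+g(y)-2\,\underline g(x,y)\,.
$$
This is the standard coding of a tree by its height function (see, e.g., \cite{Ald93}). One should think of $\underline g(x,y)$ as the height of the common ancestor of $x$ and $y$, and of $\delta_g$ as the distance in the tree. The following theorem, proved in Section~\ref{sec:rounding}, does not require planarity.

\begin{theorem}[Rounding]\label{thm:rounding}
Consider a connected polymatroid network, demands supported on $F=\{1,\ldots,n\}\subseteq V$, and a family $\ell$ as above. If $g$ is a contour with $\delta_g\leq d_\ell$ on $F\times F$, then
$$
\Phi_G(\vec\rho,\dem)\sum_{s,t}\dem(s,t)\,\delta_g(s,t)\leq4\sum_{v\in V}\hat\rho_v(\ell_v)\,.
$$
\end{theorem}

\subsection{The embedding theorem}

Two contours suffice to capture the metric of a face.

\begin{theorem}\label{thm:embed}
Let $G$ be a connected plane graph with non-negative edge lengths and shortest-path pseudometric $d$. Number the vertices of a face $F$ as $1,\ldots,n$, in order of first appearance along its boundary walk. Then there are contours $f$ and $g$ such that, on $F\times F$,
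$$
\delta_f\leq d\,,\qquad\delta_g\leq2d\,,\qquad d\leq9\,(\delta_f+\delta_g)\,.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If a positive demand joins two components of $G$, the empty cut has sparsity $0$ and there is nothing to prove. Otherwise the components can be treated separately, so assume that $G$ is connected. Take $\ell$ from Theorem~\ref{thm:duality}, and take $f,g$ from Theorem~\ref{thm:embed} with $d=d_\ell$. Theorem~\ref{thm:rounding} applies to both $f$ and $g/2$. Writing $\Phi=\Phi_G(\vec\rho,\dem)$, we obtain
\begin{align*}
\Phi\leq\Phi\sum_{s,t}\dem(s,t)\,d(s,t)
&\leq9\,\Phi\sum_{s,t}\dem(s,t)\big(\delta_f(s,t)+2\,\delta_{g/2}(s,t)\big)\\
&\leq9\cdot3\cdot4\sum_{v\in V}\hat\rho_v(\ell_v)\leq108\,\mcf_G(\vec\rho,\dem)\,.\qedhere
\end{align*}
\end{proof}

For outerplanar graphs, an embedding into a product of two trees with constant distortion is due to Charikar and Sahai \cite{CS02}, and theirs is the closest precedent for Theorem~\ref{thm:embed}. Such an embedding for an arbitrary face can be obtained by combining their theorem with Steiner point removal in planar graphs \cite{CCL24}. Our contribution here is a direct construction that needs neither result. It occupies Section~\ref{sec:embed} and has two steps.

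\medskip
\noindent
{\bf First step: A tree that is exact on a triangulation.}
We insert the terminals one at a time, which triangulates the polygon that they form. Each new terminal is attached to the tree so that the distances to its two neighbors are correct. Planarity guarantees that no other distance is expanded, whatever the order of insertion. This gives $f$. The fact that lengths on a triangulation determine a tree is familiar from coordinates for measured laminations; see, e.g., \cite{Pen11}.

\medskip
\noindent
{\bf Second step: The complementary tree.}
Let $h$ be the distance from a fixed terminal. The second contour is $g=h-f$. To make the two trees complement each other, we always insert the terminal that makes the largest detour, after a penalty for large $h$. This is a variant of farthest-point selection \cite{Gon85}. The distortion is then bounded by examining at most three insertions for each pair of terminals.

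\subsection{Preliminaries}

We need the following standard properties of contours. The last is a case of the four-point condition for trees \cite{Bun74}.

\begin{lemma}\label{lem:contour}
For every contour $g$, the function $\delta_g$ is a pseudometric with $|g(x)-g(y)|\leq\delta_g(x,y)$. Moreover, for $w\leq x\leq y\leq z$,
\begin{equation}\label{eq:tree}
\delta_g(w,y)+\delta_g(x,z)\leq\max\big\{\delta_g(w,x)+\delta_g(y,z),\ \delta_g(w,z)+\delta_g(x,y)\big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $|g(x)-g(y)|$ holds because $\underline g(x,y)\leq\min\{g(x),g(y)\}$. For any $x,y,z$, one of $\underline g(x,y)$ and $\underline g(y,z)$ is at most $\underline g(x,z)$, and the other is at most $g(y)$. This gives the triangle inequality. Finally, if $A,B,C$ are the minima of $g$ on $[w,x]$, $[x,y]$, $[y,z]$, then \eqref{eq:tree} says that
$$
\min\{A,B\}+\min\{B,C\}\geq\min\big\{A+C,\ B+\min\{A,B,C\}\big\}\,.
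$$
The left side equals $A+C$ if $B\geq\max\{A,C\}$, and it equals $B+\min\{A,B,C\}$ otherwise.
\end{proof}

\section{Polymatroid networks and contours}

This section proves Theorems~\ref{thm:duality} and~\ref{thm:rounding}.

\subsection{Duality}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The maximum concurrent flow is a linear program in the path weights. Its dual has a variable $y_{v,A}\geq0$ for each $v\in V$ and $A\subseteq E(v)$. With $\ell_v=\sum_Ay_{v,A}\1_A$, the dual asks to minimize $\sum_{v,A}y_{v,A}\,\rho_v(A)$ subject to $\sum_{s,t}\dem(s,t)\,d_\ell(s,t)\geq1$. Take an optimal solution, whose value is $\mcf_G(\vec\rho,\dem)$.

The Lov\'asz extension of a submodular function is convex \cite{Lov83}. It is also positively homogeneous, hence subadditive, and $\hat\rho_v(\1_A)=\rho_v(A)$. Therefore $\hat\rho_v(\ell_v)\leq\sum_Ay_{v,A}\,\rho_v(A)$ for every $v$.
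\end{proof}

\subsection{Rounding a contour}\label{sec:rounding}

We extend $g$ to all vertices by McShane's formula \cite{McS34} and cut along its level sets, as in \cite{FHL08,CKRV15}. The lower bound on the separated demand uses a chain argument of the kind found in Gromov's tree approximation lemma \cite{Gro87}.

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Write $d=d_\ell$. For $v\in V$, let
$$
\psi(v)=\max_{x\in F}\big(g(x)-d(x,v)\big)\,,
$$
and let $\pi(v)\in F$ attain the maximum. The function $\psi$ is $1$-Lipschitz with respect to $d$. Since $|g(x)-g(y)|\leq\delta_g(x,y)\leq d(x,y)$ on $F$, we have $\psi(s)=g(s)$ for $s\in F$, and we choose $\pi(s)=s$. For $\theta\in\R$, put
$$
A_v(\theta)=\big\{e\in E(v):\ell_v(e)\geq|\psi(v)-\theta|\big\}\,,\qquad S(\theta)=\bigcup_{v\in V}A_v(\theta)\,.
$$
Charge each edge $e\in S(\theta)$ to an endpoint $v$ with $e\in A_v(\theta)$. By monotonicity of the $\rho_v$,
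\begin{equation}\label{eq:cost}
\int_\R\nu(S(\theta))\,d\theta\leq\sum_{v\in V}\int_\R\rho_v(A_v(\theta))\,d\theta=2\sum_{v\in V}\hat\rho_v(\ell_v)\,.
\end{equation}

Next, consider an edge $e=\{u,v\}\notin S(\theta)$ with $\psi(u)>\theta$. As $e\notin A_u(\theta)$, we have $\psi(u)>\theta+\ell_u(e)$. Hence $\psi(v)\geq\psi(u)-\len(e)>\theta-\ell_v(e)$, and as $e\notin A_v(\theta)$, this forces $\psi(v)>\theta+\ell_v(e)$. With $x=\pi(u)$ and $y=\pi(v)$, it follows that
$$
2\,\underline g(x,y)\geq g(x)+g(y)-d(x,y)\geq\psi(u)+\psi(v)-\len(e)>2\theta\,.
$$
So $\psi(v)>\theta$, and $g>\theta$ on the whole interval between $\pi(u)$ and $\pi(v)$.

Now let $s,t\in F$ with $g(s)\geq g(t)$. Suppose that $\theta<g(s)$ and that some $s$-$t$ path avoids $S(\theta)$. Apply the preceding paragraph to its edges in turn. The resulting intervals form a chain from $\pi(s)=s$ to $\pi(t)=t$, so $\underline g(s,t)>\theta$. Thus $S(\theta)$ separates $s$ from $t$ whenever $\underline g(s,t)\leq\theta<g(s)$, and
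\begin{equation}\label{eq:sep}
\int_\R\sigma_{S(\theta)}(s,t)\,d\theta\geq g(s)-\underline g(s,t)\geq\tfrac12\,\delta_g(s,t)\,.
\end{equation}
For every $\theta$ we have $\Phi_G(\vec\rho,\dem)\sum_{s,t}\dem(s,t)\,\sigma_{S(\theta)}(s,t)\leq\nu(S(\theta))$. Integrating and using \eqref{eq:cost} and \eqref{eq:sep} proves the theorem.
\end{proof}

\section{Embedding a face into two trees}\label{sec:embed}

We turn to Theorem~\ref{thm:embed}. In this section, a {\em point} is an integer in $[0,n+1]$. The points $1,\ldots,n$ are the vertices of $F$, and $0$ and $n+1$ are two further names for the vertex $1$. Put
$$
h(x)=d(0,x)=d(x,n+1)\,.
$$

\subsection{The four-point inequality}

Our only use of planarity is the well-known fact that face metrics satisfy Kalmanson's inequalities \cite{Kal75}. They are the reverse of \eqref{eq:tree}.

\begin{lemma}
For points $w\leq x\leq y\leq z$,
\begin{equation}\label{eq:face}
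d(w,y)+d(x,z)\geq\max\big\{d(w,x)+d(y,z),\ d(w,z)+d(x,y)\big\}\,.
\end{equation}
Consequently, for points $x\leq y\leq z$,
\begin{align}
d(x,y)-h(y)&\leq d(x,z)-h(z)\,,\label{eq:right}\\
d(y,z)-h(y)&\leq d(x,z)-h(x)\,.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
A shortest $w$-$y$ path and a shortest $x$-$z$ path have a common vertex $o$. If the four vertices are distinct, this follows from the Jordan curve theorem, because they occur in this cyclic order around a face. If they are not, the two paths share an endpoint. The left side of \eqref{eq:face} is thus the sum of the four distances to $o$, and the triangle inequality gives both lower bounds. For \eqref{eq:right} and \eqref{eq:left}, apply \eqref{eq:face} to $(x,y,z,n+1)$ and to $(0,x,y,z)$.
\end{proof}

\subsection{The two contours}

Begin with the points $0$ and $n+1$, and insert $1,\ldots,n$ one at a time in some order. Call $[a,b]$ a {\em cell} if, at some stage, $a<b$ are consecutive among the points present. Every insertion of a point $m$ splits a cell $[a,b]$ into the cells $[a,m]$ and $[m,b]$.

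\begin{lemma}\label{lem:first}
For every insertion order, there is a contour $f$ with $\delta_f\leq d$ on all pairs of points and $\delta_f(a,b)=d(a,b)$ for every cell $[a,b]$.
\end{lemma}

\begin{proof}
We maintain both properties for the points and cells present so far, starting from $f\equiv0$. When $m$ splits $[a,b]$, we redefine $f$ on the open interval $(a,b)$. Set
$$
f(m)=\max\big\{f(a)+d(m,b),\ f(b)+d(a,m)\big\}-d(a,b)\,.
$$
The triangle inequality and the bound $|f(a)-f(b)|\leq d(a,b)$ give $|f(m)-f(a)|\leq d(a,m)$ and $|f(m)-f(b)|\leq d(m,b)$. Hence
\begin{align*}
\alpha&=\tfrac12\big(f(a)+f(m)-d(a,m)\big)\leq\min\{f(a),f(m)\}\,,\\
\beta&=\tfrac12\big(f(m)+f(b)-d(m,b)\big)\leq\min\{f(m),f(b)\}\,.
\end{align*}
Give $f$ the values $\alpha$ and $\beta$ at the midpoints of $[a,m]$ and $[m,b]$, and interpolate linearly. Then $\delta_f=d$ on the two new cells. By the choice of $f(m)$, the new minimum of $f$ on $[a,b]$ is
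$$
\min\{\alpha,\beta\}=\tfrac12\big(f(a)+f(b)-d(a,b)\big)\,,
$$
which equals the old minimum. So $\delta_f$ is unchanged on pairs of old points.

It remains to compare $m$ with an old point $z$. Either $z\leq a$ or $z\geq b$. In both cases, \eqref{eq:tree} and \eqref{eq:face} give
\begin{align*}
\delta_f(z,m)+\delta_f(a,b)&\leq\max\big\{\delta_f(z,a)+\delta_f(m,b),\ \delta_f(z,b)+\delta_f(a,m)\big\}\\
&\leq\max\big\{d(z,a)+d(m,b),\ d(z,b)+d(a,m)\big\}\leq d(z,m)+d(a,b)\,.
\end{align*}
Since $\delta_f(a,b)=d(a,b)$, we conclude that $\delta_f(z,m)\leq d(z,m)$.
\end{proof}

Define $g(x)=h(x)-f(x)$ at every point $x$, and interpolate linearly between consecutive points.

\begin{lemma}\label{lem:second}
We have $\delta_g\leq2d$ on all pairs of points.
\end{lemma}

\begin{proof}
For points $s\leq t$, the minimum of $g$ on $[s,t]$ is attained at a point $x$. As $f$ is $1$-Lipschitz on points with respect to $d$, inequalities \eqref{eq:right} and \eqref{eq:left} give
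\begin{align*}
g(s)-g(x)&\leq h(s)-h(x)+d(s,x)\leq h(s)-h(t)+d(s,t)\,,\\
g(t)-g(x)&\leq h(t)-h(x)+d(x,t)\leq h(t)-h(s)+d(s,t)\,.
\end{align*}
Add the two lines.
\end{proof}

\subsection{Bounding the distortion}

We now fix the insertion order. Each cell $[a,b]$ with $b-a\geq2$ is split at a point $x\in(a,b)$ that maximizes
\begin{equation}\label{eq:rule}
d(a,x)+d(x,b)-4\,h(x)\,.
\end{equation}
Ties, and the order in which different cells are split, are arbitrary. Together with Lemmas~\ref{lem:first} and~\ref{lem:second}, the next lemma completes the proof of Theorem~\ref{thm:embed}.

\begin{lemma}
With this insertion order, $d(s,t)\leq9\big(\delta_f(s,t)+\delta_g(s,t)\big)$ for all $1\leq s<t\leq n$.
\end{lemma}

\begin{proof}
For a point $x\in[s,t]$, define
$$
\xi(x)=\big(f(x)-\underline f(s,t)\big)+\big(g(x)-\underline g(s,t)\big)\,.
$$
Both terms are non-negative, so for all points $x,y\in[s,t]$,
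\begin{equation}\label{eq:xi}
\delta_f(x,y)\leq f(x)+f(y)-2\,\underline f(s,t)\leq\xi(x)+\xi(y)\,.
\end{equation}
Since $f+g=h$ on points, $\xi$ differs from $h$ by a constant. Also, $\xi(s)+\xi(t)=\delta_f(s,t)+\delta_g(s,t)$.

Let $m$ be the first point of $[s,t]$ to be inserted. It suffices to show that $d(s,m)\leq9\,\xi(s)$ and $d(m,t)\leq9\,\xi(t)$. The two statements are symmetric under $x\mapsto n+1-x$, so we prove the second. We may assume that $m<t$.

\medskip
\noindent
{\bf The first insertion.}
The point $m$ splits a cell $[a,b]$ with $a<m<t<b$, and rule \eqref{eq:rule} chose $m$ when $t$ was available. Using \eqref{eq:right} and the triangle inequality,
$$
4\big(h(m)-h(t)\big)\leq\big(d(a,m)-d(a,t)\big)+\big(d(m,b)-d(t,b)\big)\leq h(m)-h(t)+d(m,t)\,.
$$
Therefore
\begin{equation}\label{eq:one}
\xi(m)\leq\xi(t)+\tfrac13\,d(m,t)\,.
\end{equation}

\noindent
{\bf The second insertion.}
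Let $p$ be the first point of $(m,t]$ to be inserted. It splits a cell $[m,c]$ with $m<p\leq t<c$. Again $t$ was available, so
$$
d(m,t)+d(t,c)-4\,\xi(t)\leq d(m,p)+d(p,c)-4\,\xi(p)\,.
$$
Both $[m,p]$ and $[m,c]$ are cells. Hence Lemma~\ref{lem:first}, \eqref{eq:xi}, and \eqref{eq:left} yield
\begin{align*}
d(m,p)&=\delta_f(m,p)\leq\xi(m)+\xi(p)\,,\\
d(p,c)&\leq d(m,c)+\xi(p)-\xi(m)\,,\\
d(m,c)&=\delta_f(m,c)\leq\delta_f(m,t)+\delta_f(t,c)\leq\xi(m)+\xi(t)+d(t,c)\,.
\end{align*}
Adding the last four inequalities and using $\xi(p)\geq0$, we find that
\begin{equation}\label{eq:two}
d(m,t)\leq\xi(m)+5\,\xi(t)-2\,\xi(p)\leq\xi(m)+5\,\xi(t)\,.
\end{equation}
By \eqref{eq:one} and \eqref{eq:two}, $d(m,t)\leq6\,\xi(t)+\frac13\,d(m,t)$, that is, $d(m,t)\leq9\,\xi(t)$.
\end{proof}

\end{document}
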